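\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{problem*}{Problem}

\newcommand{\OO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\p}{\mathbf P}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\begin{document}

\title{Scrolls over surfaces in the smallest codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $n\neq 11$, a smooth $n$-dimensional scroll in $\p^{2n-1}$ cannot have a surface of general type as its base. For these dimensions, this settles the case left open by Ionescu and Toma and studied by Fujita. For $n=11$, at most one numerical type of such scrolls can exist, and it has degree $231$.
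\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\p^N$ be a smooth complex projective variety of dimension $n\geq 3$. Assume that $X$ is a \emph{scroll} over a smooth surface $S$, that is, $X$ is the projectivization of a vector bundle $E$ of rank $n-1$ on $S$, embedded by sections of the tautological line bundle. Since $b_2(X)\geq 2$, Barth's theorem \cite{Ba} gives $N\geq 2n-1$. We are concerned with the scrolls for which equality holds.

For $n=3$ they were classified by Ottaviani \cite{Ot}. There are four families: the Segre, Bordiga and Palatini scrolls, and a scroll of degree $9$ over a K3 surface. For arbitrary $n$, Ionescu and Toma \cite{IT} proved that the degree is bounded in terms of $n$, and treated the bases which are not of general type. The case of a base of general type remained open. Fujita \cite{Fu} studied the relations among the Chern numbers in this case. He proposed a conjectural classification derived from them, and verified it by computer for $n\leq 1100$.

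Here we solve these relations for every $n$. For bases of general type they leave an infinite series, of degree $n^2(n^2+5)/6$, and two isolated solutions, with $n=10$ and $n=11$. We then show that no scroll realizes the infinite series or the solution with $n=10$. The outcome is the following.

\begin{theorem*}
Let $n\geq 4$, and let $X\subset\p^{2n-1}$ be a smooth $n$-dimensional scroll of degree $d$, given by a vector bundle $E$ on a surface $S$.
\begin{enumerate}[A)]
\item If $n\neq 11$, then $S$ is not of general type. Consequently $d\leq n^2$, and one of the following holds:
\begin{enumerate}[(i)]
\item $S\cong\p^2$, $E\cong\OO_{\p^2}(1)^{n-1}$ and $d=\binom n2$;
\item $S\cong\p^2$, $\det E\cong\OO_{\p^2}(n+1)$ and $d=\binom{n+1}2$;
\item $S$ is a K3 surface, $c_1(E)^2=2n^2-4$ and $d=n^2$.
\end{enumerate}
\item If $n=11$, the same conclusion holds unless
\[
d=231,\qquad c_1(E)\equiv 2K_S,\qquad K_S^2=113,\qquad \chi(\OO_S)=33.
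\]
\end{enumerate}
\end{theorem*}

\begin{remark*}
The types (i)--(iii) are the known ones, see \cite{IT,Fu}. The first is realized by a general projection of the Segre variety $\p^2\times\p^{n-2}$. The second is realized by the degeneracy locus of a general $3\times(n+1)$ matrix of linear forms. The existence of the third is due to Mukai, as reported in \cite{Fu}. We have not been able to decide whether the exception in B) occurs.
\end{remark*}

The geometric part of the proof concerns the normal bundle of $S$ in the Grassmannian that parametrizes the fibres of $X$. A degeneracy locus attached to the maximal destabilizing subsheaf shows that this bundle cannot be very unstable, unless $c_1(E)$ satisfies a strong divisibility condition. In the cases to be excluded, this contradicts Bogomolov's inequality.

\section{Scrolls and pairs of fibres}\label{sec:basic}

In this section we fix the notation and derive the numerical relations. Relations of this kind are the starting point of \cite{Ot,IT,Fu}. We include proofs in order to have them in the form that we need.

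For a vector space or a vector bundle $F$, we write $\p(F)$ for the space of one-dimensional \emph{subspaces}. Thus, if $F$ has rank $\rho$ and $\xi=c_1(\OO_{\p(F)}(1))$, the push-forward of $\xi^{\rho-1+i}$ is the term of degree $i$ of $1/c(F)$. Pull-backs are often omitted, and $\equiv$ denotes numerical equivalence.

Throughout the paper $n\geq4$, $V$ is a vector space of dimension $2n$, and $X=\p(E^*)\subset\p(V^*)$ is a scroll as in the theorem. We have an exact sequence on $S$:
\[
0\to M\to V\otimes\OO_S\to E\to 0,\qquad \rk E=n-1,\quad \rk M=n+1.
\]
We set
\[
h=c_1(E),\quad \sigma=c_1(E)^2-c_2(E),\quad K=K_S,\quad e=c_2(S),\quad \chi=\chi(\OO_S),
\]
and $t=\binom{n+1}{3}$. The class $h$ is ample, $\sigma$ has degree $d$, and
\[
c(M^*)=1/c(E^*)=1+h+\sigma.
\]
More generally, for a divisor class $D$ on a variety over $S$ we have:
\begin{equation}\label{twist}
1/c(E^*(D))=(1+D)^{-n+1}+h(1+D)^{-n}+\sigma(1+D)^{-n-1}.
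\end{equation}

\subsection{The second fundamental form}

Differentiating local sections of $M$ inside $V\otimes\OO_S$ gives a map
\[
\iota:T_S\to M^*\otimes E.
\]

\begin{lemma}\label{onto}
For distinct points $x,y\in S$, the map $M_x\to E_y$ is surjective. For every nonzero $v\in T_xS$, the map $\iota(v):M_x\to E_x$ is surjective.
\end{lemma}

\begin{proof}
The fibre of $X$ over $x$ is the projectivized annihilator of $M_x$. Distinct fibres are disjoint, so $M_x+M_y=V$. This is the first assertion.

Take $0\neq\ell\in E_x^*$ and lift $v$ to a tangent vector of $X$ at $[\ell]$. Modulo the directions of the fibre, its image in $\p(V^*)$ is an element of $V^*/E_x^*=M_x^*$. Differentiating the identity $\langle E^*,M\rangle=0$ shows that this element is $-\ell\circ\iota(v)$. It is nonzero because $X\to\p(V^*)$ is an immersion. Hence $\iota(v)$ is surjective.
\end{proof}

\subsection{Relations among the Chern numbers}

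\begin{lemma}
The following relations hold:
\begin{align}
tK&\equiv(d-n^2)h,\label{r1}\\
t(e-K^2)&=n(2d+h^2)+n^2Kh,\label{r2}\\
6d(2d-n^2-2)&=3n^2h^2+n(n^2+2)Kh.\label{r3}
\end{align}
\end{lemma}

\begin{proof}
Blow up the diagonal of $S\times S$, let $D=\p(T_S)$ be the exceptional divisor, and denote pull-backs from the two factors by subscripts. The map $M_1\to E_2$ vanishes along $D$. The induced map $M_1\to E_2(-D)$ restricts to $\iota$ on $D$, up to sign, so it is surjective by Lemma \ref{onto}. Its kernel has rank $2$. Therefore the terms $c_3$ and $c_4$ of $c(M_1^*)/c(E_2^*(D))$ vanish.

The product of $D$ with a class of codimension $3$ from $S\times S$ is zero. For classes $\alpha$ and $\beta$ of codimension $1$ and $2$ on $S\times S$, restricted to the diagonal in the right-hand sides, we have
\[
D^2\beta=-\deg\beta,\qquad D^3\alpha=K\alpha,\qquad D^4=e-K^2.
\]
By \eqref{twist},
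\begin{align*}
c_3={}&h_1\sigma_2+\sigma_1h_2-D\big((n-1)\sigma_1+nh_1h_2+(n+1)\sigma_2\big)\\
&+D^2\Big(\tbinom n2h_1+\tbinom{n+1}2h_2\Big)-tD^3.
\end{align*}
Intersecting with a divisor from the first factor gives \eqref{r1}. Intersecting with $D$ gives \eqref{r2}. In the same way, $c_4=0$ reads
\[
d^2-(n^2+n+1)d-\tbinom{n+1}2h^2-\tfrac{n(n+1)(2n+1)}6Kh+\tfrac{n+2}4\,t(e-K^2)=0.
\]
Substituting \eqref{r2} yields \eqref{r3}.
\end{proof}

We introduce the integers
\[
m=n^2-1,\qquad a=2d-n^2-1,\qquad b=2d-h^2,\qquad \eta=\frac{e-K^2}2.
\]
Here $b=2\ch_2(E)$, and $\eta=6\chi-K^2$ by Noether's formula. Relation \eqref{r1} says that
\[
K\equiv\lambda h,\qquad\text{where}\quad \lambda=\frac{d-n^2}{t}=\frac{3(a-m)}{nm}.
\]
In particular, $S$ is of general type if and only if $a>m$.

\begin{lemma}
We have:
\begin{align}
nKh&=(a+1)(b-2)-2n^2,\label{Kh}\\
m\eta&=3ab,\label{eta}\\
b\big((m+3)a-2m\big)&=(3a-m)(a+m+2),\label{cubic}\\
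2n^2m(\chi-1)&=(b-2)\big((a+1)^2-n^2\big).\label{chi}
\end{align}
\end{lemma}

\begin{proof}
From \eqref{r1} we get $nmKh=3(a-m)h^2$. Using this in \eqref{r3} gives $nKh=(a+1)b-4d$, which is \eqref{Kh}. Now \eqref{r2} becomes \eqref{eta}. Substituting \eqref{Kh} and $h^2=a+m+2-b$ in $nmKh=3(a-m)h^2$ gives \eqref{cubic}. Finally, \eqref{chi} follows by substituting \eqref{Kh} and \eqref{eta} in $6\chi=\lambda Kh+\eta$.
\end{proof}

\subsection{Bases which are not of general type}

This case goes back to \cite{IT}. It is quickly recovered from the formulas above.

\begin{lemma}\label{known}
If $S$ is not of general type, then $X$ is of type (i), (ii) or (iii).
\end{lemma}

\begin{proof}
If $a=m$, then $K\equiv0$, and \eqref{cubic} and \eqref{eta} give $b=4$ and $e=24$. This is type (iii).

If $a<m$, then $-K$ is ample, so $\chi=1$. By \eqref{chi}, either $b=2$ or $a+1=\pm n$. If $b=2$, then \eqref{cubic} gives $3a^2=m(m-2)$, so that $\eta^2=12-24/m$. This is impossible, since $m\geq15$.

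If $a+1=\pm n$, then \eqref{cubic} gives $b=\mp n-1$. Hence $\eta=-3$, $K^2=9$, $h^2=(n\pm1)^2$ and $d=n(n\pm1)/2$. In particular $S\cong\p^2$. The upper sign gives type (ii). With the lower sign, the ample bundle $E$ restricts to $\OO(1)^{n-1}$ on every line, so $E(-1)$ is trivial. This is type (i).
\end{proof}

\section{Integer solutions}

In this section we solve the relations of Section \ref{sec:basic} when $a>m$. We regard \eqref{cubic} as a quadratic equation in $a$ and pass to its second root. Together with the integrality of $\eta$, this produces auxiliary integers which are bounded independently of $n$.

\begin{thm}\label{numerical}
If $S$ is of general type, then one of the following holds:
\begin{enumerate}[(a)]
\item $d=n^2(n^2+5)/6$, $K\equiv nh$, $h^2=(n^4+2n^2-6)/3$, $b=n^2+2$ and $\eta=(n^2+2)(n^2+3)$;
\item $n=10$, $d=595$, $K\equiv3h$, $h^2=1156$, $b=34$ and $\eta=1122$;
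\item $n=11$, $d=231$, $h\equiv2K$, $K^2=113$ and $\chi=33$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $a>m\geq15$, so $\Delta=(m+3)a-2m$ is positive. Define integers
\begin{align*}
j&=(b-2)(m+3)-3a, & g&=3(b-2)-j=3a-(b-2)m,\\
p&=(6-j)(b-2)+6-3m, & s&=\eta-b(b-2).
\end{align*}
From \eqref{cubic} we get
\[
(b-4)\Delta=(a-m)(3a+m-6),\qquad g\Delta=(3a-m)^2+m^2(m-3).
\]
Hence $b\geq5$ and $g>0$. Equation \eqref{cubic} can also be written as $aj=m(2b-2-m)$. Together with \eqref{eta}, this gives
\begin{equation}\label{aux}
mp=jg,\qquad ms=bg,\qquad\text{and so}\qquad sj=pb.
\end{equation}
Thus $s>0$, and $p$ has the same sign as $j$.

We claim that $s\geq4$. Put $z=b-2\geq 3$ and $\theta=s/b=g/m$. Then $p=j\theta$ and $j=3z-m\theta$, so the definition of $p$ becomes
\[
m(\theta^2+z\theta-3)=3(z^2+z\theta-2z-2).
\]
The right-hand side is positive. But $s\leq3$ would imply $\theta^2+z\theta\leq 3-6/b+9/b^2<3$. This proves the claim.

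\medskip\noindent\emph{Case 1: $j>0$.}
Since $(6-j)(b-2)=p+3m-6>0$, we have $j\leq5$. The equation $mp=jg$ reads
\begin{equation}\label{jpos}
(b-2)\big((6-j)m-3j\big)=3m^2-6m-j^2.
\end{equation}
For $j=3$ we get $b=n^2+2$ and $3a=n^4+2n^2-3$, which is (a).

In general, multiplying \eqref{jpos} by $(6-j)^2$ shows that $(6-j)m-3j$ divides $27j^2-18j(6-j)-j^2(6-j)^2$. For $j=1,2,4,5$ this means, respectively,
\[
(5n^2-8)\mid88,\qquad (4n^2-10)\mid100,\qquad (n^2-7)\mid112,\qquad (n^2-16)\mid560.
\]
The first three conditions have no solution with $n\geq4$. The last one has the solutions $n=6$ and $n=24$, for which $(m,b,g)$ equals $(35,174,511)$ and $(575,1767,5290)$. In neither case does $m$ divide $bg$, contrary to \eqref{aux}.

\medskip\noindent\emph{Case 2: $j=0$.}
Here $m=2(b-1)$ and $g=3(b-2)$. The condition $m\mid bg$ forces $(b-1)\mid3$, contrary to $b\geq5$.

\medskip
From now on $j<0$. We set $J=-j>0$ and $P=-p>0$, so that
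\begin{equation}\label{neg}
sJ=Pb,\qquad Pm=J(3b-6+J).
\end{equation}
Eliminating $m$ by means of the definition of $p$, we obtain
\begin{equation}\label{PJ}
b(PJ+6P-9J)=(3J-P)(J+P-6).
\end{equation}
Since $J$ divides $Pb$, reduction of \eqref{PJ} modulo $J$ shows that
\begin{equation}\label{div}
J\mid P(P-6).
\end{equation}

\medskip\noindent\emph{Case 3: $P\leq5$.}
Fifteen pairs $(P,J)$ satisfy \eqref{div}. For $P=J=3$, both sides of \eqref{PJ} vanish. The other pairs with $P=J$ give $b=4$, and the other pairs with $P+J=6$ give $b=0$. The remaining pairs
\[
(2,1),\ (2,8),\ (3,1),\ (3,9),\ (4,1),\ (4,8)
\]
give $b=-\frac35,\,-2,\,0,\,-4,\,\frac1{19},\,-\frac{15}2$, respectively. Hence $P=J=3$. It follows that
\[
n^2=3b-2,\quad a=(b-1)^2,\quad h^2=b^2,\quad \eta=b(b-1),\quad \lambda=\frac{b-4}n.
\]
As $K^2=(b(b-4)/n)^2$ is an integer, $n$ divides $9b(b-4)=(n^2+2)(n^2-10)$. So $n\mid20$. For $n=4,5,10,20$ we find $K^2=3^2,9^2,102^2,871^2$. Since $K^2=6\chi-\eta$ is even, $n=10$. This is (b).

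\medskip\noindent\emph{Case 4: $P=6$.}
Equation \eqref{PJ} becomes $b(12-J)=J(J-2)$, so $b\geq5$ gives $7\leq J\leq11$. By \eqref{neg} we have $3\mid J$. Thus $J=9$, $b=21$, $n=10$ and $a=649$. Then $h^2=729$, $\lambda=5/3$, $K^2=2025$ and $\eta=413$. This is impossible, because $K^2+\eta$ is not divisible by $6$.

\medskip\noindent\emph{Case 5: $P>6$.}
Set $Q=P-6$ and $w=PQ/J$. These are positive integers by \eqref{div}, and
\[
J=PQ/w,\qquad b=sQ/w.
\]
Equation \eqref{PJ} becomes $s\big(Q(Q-3)+6w\big)=(3Q-w)(Q+w+6)$. With $y=Q-w$, this is
\begin{equation}\label{ellipse}
(s-4)G=y(30-y),\qquad G=Q(Q-3)+6w=Q^2+3Q-6y.
\end{equation}
The integer $G$ is positive and even, and $s\geq4$. Hence $y$ is even and $0\leq y\leq30$. The value $y=0$ would give $b=s=4$, which is excluded.

Suppose $y=30$. Then $s=4$ and $w(b-4)=120$, and \eqref{neg} gives
\[
n^2=\frac{(b-1)(3b^2-3b+4)}{b-4}.
\]
As $b-4$ runs through the positive divisors of $120$ in increasing order, the right-hand side takes the values
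\begin{gather*}
256,\ 235,\ 260,\ 301,\ 352,\ 411,\ 550,\ 715,\ 905,\\
1236,\ 1909,\ 2556,\ 3707,\ 6106,\ 12705,\ 46904.
\end{gather*}
Only the first is a square. It gives $n=16$, $b=5$, $J=195$ and $a=323$. Then \eqref{Kh} reads $16Kh=460$, which is impossible.

Suppose $0<y<30$. Then $G$ divides $y(30-y)$. Since $Q\geq y+1$, we have $G\geq y^2-y+4$, and therefore $y\leq14$. The table lists, for $Q=y+1,y+2,\dots$, all the values of $G$ not exceeding $y(30-y)$.
\[
\begin{array}{c|c|l}
y&y(30-y)&G\\ \hline
2&56&6,\ 16,\ \mathbf{28},\ 42\\
4&104&16,\ 30,\ 46,\ 64,\ 84\\
6&144&34,\ 52,\ \mathbf{72},\ 94,\ 118,\ \mathbf{144}\\
8&176&60,\ 82,\ 106,\ 132,\ 160\\
10&200&94,\ 120,\ 148,\ 178\\
12&216&136,\ 166,\ 198\\
14&224&186,\ 220
\end{array}
\]
Only the three entries in bold divide $y(30-y)$. For $(y,Q)=(2,5)$ we get $J=55/3$, which is not an integer. For $(y,Q)=(6,9)$ we get $b=18$, $J=45$ and $n^2=280$, which is not a square. For $(y,Q)=(6,12)$ we get $b=10$, $J=36$, $n=11$ and $a=340$. Then $h^2=452$, $\lambda=1/2$ and $\eta=85$, which is (c).
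\end{proof}

\section{The normal bundle in the Grassmannian}

By Lemma \ref{onto}, the map $\iota$ makes $T_S$ a subbundle of $\cT=M^*\otimes E$. We define $\cN$ by
\[
0\to T_S\to\cT\to\cN\to0.
\]
This is the normal bundle of $S$ in the Grassmannian of $(n-1)$-dimensional quotients of $V$. In this section we bound its slopes, first from below and then from above.

For a torsion-free sheaf $F$ on $S$ we use the normalized degree and slope
\[
\deg F=\frac{c_1(F)h}{h^2},\qquad \mu(F)=\frac{\deg F}{\rk F}.
\]
The \emph{slopes} of $F$ are those of its Harder--Narasimhan factors, each repeated according to the rank of the factor, in decreasing order. We need two standard facts.
\begin{itemize}
\item Bogomolov's inequality: a $\mu$-semistable torsion-free sheaf of rank $\rho$ on $S$ satisfies $2\rho c_2\geq(\rho-1)c_1^2$, that is, $2\rho\ch_2\leq c_1^2$. See \cite[Theorem 3.4.1]{HL}.
\item The tensor product of two $\mu$-semistable sheaves is $\mu$-semistable modulo torsion, see \cite[Theorem 3.1.4]{HL}. Hence the slopes of a tensor product of vector bundles are the pairwise sums of the slopes of the factors.
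\end{itemize}
We write $\mu_1\geq\mu_2\geq\cdots$ for the slopes of $\cN$.

\begin{lemma}\label{lower}
All the $\mu_i$ are nonnegative, and
\[
\sum_i\mu_i=2n+\lambda,\qquad \sum_i\mu_i^2\geq\lambda^2+2+\frac{2b+4\eta}{h^2}.
\]
\end{lemma}

\begin{proof}
The bundles $\cT$ and $\cN$ are globally generated, and $c_1(\cT)=2nh$. This gives the first two assertions. Since $\ch_2(M^*)=-\ch_2(E)=-b/2$, we have $\ch_2(\cT)=h^2+b$. Therefore
\[
2\ch_2(\cN)=2h^2+2b-(K^2-2e)=2h^2+2b+K^2+4\eta.
\]
By Bogomolov's inequality and the Hodge index theorem, each Harder--Narasimhan factor $F$ of $\cN$ satisfies $2\ch_2(F)\leq\rk(F)\mu(F)^2h^2$. We conclude by summing over the factors.
\end{proof}

\subsection{The maximal destabilizing subsheaf}

The next result is the main geometric step.

\begin{thm}\label{upper}
Either $\mu_1\leq2$, or there is a divisor $A$ on $S$ such that $tA\equiv dh$.
\end{thm}

\begin{proof}
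Assume $\mu_1>2$. Let $F\subset\cN$ be the maximal destabilizing subsheaf and let $\rho$ be its rank. It is saturated in a vector bundle on a smooth surface, hence locally free. Its preimage $T'\subset\cT$ is therefore a vector bundle, fitting into
\begin{equation}\label{ext}
0\to T_S\to T'\to F\to0.
\end{equation}
It is a subbundle of $\cT$ outside a finite subset of $S$. Put $W=\p(T')$, a variety of dimension $\rho+3$, and set
\[
\xi=c_1(\OO_W(1)),\qquad \zeta=\xi+2h.
\]
We use the same letters for the corresponding classes on $\p(F)$.

We first check that $\zeta$ is nef on $W$. The bundle
\[
\cT^*(2h)\cong\textstyle\bigwedge^{n}M^*\otimes\bigwedge^{n-2}E
\]
is globally generated. So the base locus of $\zeta$ lies in finitely many fibres of $W\to S$, and $\zeta$ is ample on every fibre. Hence $\zeta$ is nef.

The composition $\OO_W(-1)\to T'\to M^*\otimes E$ defines a map $M\to E\otimes\OO_W(1)$. Let $Z\subset W$ be the locus where it is not surjective. Every component of $Z$ has codimension at most $3$. By Lemma \ref{onto}, $Z$ does not meet $\p(T_S)$. The linear projection $W\setminus\p(T_S)\to\p(F)$ is an affine morphism, so it restricts to a finite morphism $Z\to\p(F)$. This morphism pulls $\zeta$ back to $\zeta$.

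Write $F'=F(-2h)$ and $\delta=\deg F'=\rho(\mu_1-2)>0$. On $\p(F)$, which has dimension $\rho+1$, we have
\begin{equation}\label{segre}
\zeta^{\rho-1}h^2=h^2,\qquad \zeta^\rho h=-\delta h^2,\qquad \zeta^{\rho+1}=c_1(F')^2-c_2(F').
\end{equation}
The second equality shows that $\zeta$ is not nef on $\p(F)$. Since it is nef on $Z$, the map $Z\to\p(F)$ is not surjective. Thus $Z$ is empty or has pure codimension $3$ in $W$.

By Porteous' formula \cite[Theorem 14.4]{Ful}, the term of degree $3$ of $c(M^*)/c(E^*(-\xi))$ is then the class of an effective cycle supported on $Z$, possibly zero. By \eqref{twist}, this class is
\[
t\xi^3+n^2h\xi^2+n(2\sigma+h^2)\xi.
\]
Relations \eqref{r1} and \eqref{r2} give $dh-tK\equiv n^2h$ and $te-dKh=n(2d+h^2)$. So, numerically, the class factors as
\[
(t\xi+dh)(\xi^2-K\xi+e)=(t\xi+dh)\,c_2(T_S\otimes\OO_W(1)).
\]
By \eqref{ext} we have $c(T_S)/c(T')=1/c(F)$. Hence, for a class $f$ of codimension $\rho+1$ which is a polynomial in $\xi$ and $h$, the degree of $f\cdot c_2(T_S\otimes\OO_W(1))$ on $W$ equals the degree of $f$ on $\p(F)$.

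Set $\tau=d/t-2$, so that $t\xi+dh=t(\zeta+\tau h)$. We intersect our effective cycle with the products of nef classes $\zeta^{\rho-1}h$ and $\zeta^\rho$. Using \eqref{segre}, we obtain
\[
\tau\geq\delta,\qquad c_1(F')^2-c_2(F')\geq\tau\delta h^2.
\]
As $F'$ is $\mu$-semistable, Bogomolov's inequality and the Hodge index theorem now give
\[
\delta^2h^2\leq\tau\delta h^2\leq c_1(F')^2-c_2(F')\leq\frac{\rho+1}{2\rho}c_1(F')^2\leq\frac{\rho+1}{2\rho}\delta^2h^2.
\]
Therefore $\rho=1$ and all these inequalities are equalities. In particular $\tau=\delta$, and the equality case of the Hodge index theorem gives $c_1(F')\equiv\tau h$. The divisor $A=c_1(F)$ satisfies $tA\equiv dh$.
\end{proof}

\subsection{Quotients of the tautological bundles}

For $n=10$ we also need to control the other slopes of $\cN$. For this we bound the instability of $E$ and $M^*$.

\begin{lemma}\label{quotient}
Let $k\geq1$. Let $G$ be a torsion-free quotient of $E$ of rank $k$, or a torsion-free quotient of $M^*$ of rank $k+2$. Then $u=(\deg G)/k$ is nonnegative and satisfies
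\[
12u^2+6\lambda u\geq\frac{2\eta}{h^2}.
\]
\end{lemma}

\begin{proof}
The sheaf $G$ is globally generated, so $u\geq0$. Put $L=c_1(G)$. Define $U\subset V\otimes\OO_S$ as the kernel of $V\otimes\OO_S\to G$ in the first case, and as $G^*\subset M$ in the second. Over the complement $S^\circ$ of a finite set, $U$ is a subbundle. There the bundles $U^*$ and $R=(V\otimes\OO_S)/U$ are globally generated, with determinant $L$.

For $x\in S^\circ$ and $0\neq v\in T_xS$, the second fundamental form $\iota_U(v):U_x\to R_x$ has rank at least $k$. Indeed, in the first case its restriction to $M_x$ is the composition of the surjections $\iota(v)$ and $E_x\to G_x$. In the second case its composition with $R_x\to E_x$ is the restriction to $U_x$ of $\iota(v)$, whose kernel has dimension $2$.

Let $\xi=c_1(\OO_{\p(T_S)}(1))$. Over $S^\circ$, the $k$-th exterior power of $\iota_U$ is a nowhere vanishing section of
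\[
\textstyle\bigwedge^kU^*\otimes\bigwedge^kR\otimes\OO_{\p(T_S)}(k).
\]
If $B$ is a globally generated bundle of rank $r$, then $\bigwedge^kB\cong(\bigwedge^{r-k}B)^*\otimes\det B$ is a subbundle of a direct sum of copies of $\det B$. Applying this to $U^*$ and $R$, we get sections of $k\xi+2L$ without common zeros over $S^\circ$. They extend to $\p(T_S)$, since the missing fibres have codimension $2$. The class $k\xi+2L$ is positive on those fibres, so it is nef. Consequently
\[
0\leq(k\xi+2L)^3=k^3(K^2-e)+6k^2KL+12kL^2.
\]
Now $KL=\lambda kuh^2$, and $L^2\leq k^2u^2h^2$ by the Hodge index theorem. The lemma follows.
\end{proof}

\section{Bases of general type}

We now compare the bounds of the previous section in cases (a) and (b) of Theorem \ref{numerical}.

\begin{lemma}\label{series}
Case (a) does not occur.
\end{lemma}

\begin{proof}
In this case $d/t=n+6n/m$ and $3h^2=m^2+4m-3$. Suppose that $tA\equiv dh$ for some divisor $A$. Then
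\[
(A-nh)^2=\frac{12n^2(m^2+4m-3)}{m^2}
\]
is an integer. Since $m$ and $n$ are coprime, $m$ divides $36$. This is impossible for $m=n^2-1\geq15$.

Theorem \ref{upper} therefore gives $\mu_1\leq2$. As the slopes are nonnegative and $\lambda=n$, we get
\[
\sum_i\mu_i^2\leq2\sum_i\mu_i=6n.
\]
On the other hand $b>0$ and $\eta>3h^2$, so Lemma \ref{lower} gives $\sum_i\mu_i^2>n^2+14>6n$, a contradiction.
\end{proof}

\begin{lemma}\label{ten}
Case (b) does not occur.
\end{lemma}

\begin{proof}
Here $d/t=119/33$, and $(119/33)^2\cdot1156$ is not an integer. So $\mu_1\leq2$ by Theorem \ref{upper}. Lemma \ref{lower} gives
\begin{equation}\label{ten-lower}
\sum_i\mu_i=23,\qquad \sum_i\mu_i^2\geq 11+\frac{4556}{1156}=\frac{254}{17}>14.9.
\end{equation}

The inequality of Lemma \ref{quotient} reads $12u^2+18u\geq33/17$, and it implies $u>1/10$. The bundles $E$ and $M^*$ are globally generated of degree $1$, and have ranks $9$ and $11$. For $1\leq i\leq8$, we apply the lemma with $k=9-i$ and find that a saturated subsheaf of rank $i$ of either bundle has degree at most
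\[
1-\frac{9-i}{10}=\frac{i+1}{10}.
\]
For $i\geq9$ the same bound follows from global generation. Hence the sum of the first $i$ slopes of either bundle is at most $(i+1)/10$.

Arrange the slopes of $\cT$ in a rectangular array, with rows indexed by the slopes of $E$ and columns by those of $M^*$. The $k$ largest entries can be chosen to form a Young diagram. If it has $r$ rows and $c$ columns, then $r+c\leq k+1$. Adding the contributions of $E$ column by column and those of $M^*$ row by row, we see that the sum of these entries is at most
\[
\frac{k+c}{10}+\frac{k+r}{10}\leq\frac{3k+1}{10}.
\]
This bounds the degree of every subsheaf of $\cT$ of rank $k$.

A subsheaf $F\subset\cN$ of rank $\rho$ has a preimage in $\cT$ of rank $\rho+2$ and degree $\deg F-3$. Thus $\deg F\leq(3\rho+37)/10$. We apply this to the step of the Harder--Narasimhan filtration formed by the slopes greater than $3/10$, and obtain
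\[
\sum_{\mu_i>3/10}\Big(\mu_i-\frac3{10}\Big)\leq\frac{37}{10}.
\]
Since $0\leq\mu_i\leq2$ for all $i$, it follows that
\[
\sum_i\mu_i^2=\frac3{10}\sum_i\mu_i+\sum_i\mu_i\Big(\mu_i-\frac3{10}\Big)\leq\frac{69}{10}+2\cdot\frac{37}{10}=14.3.
\]
This contradicts \eqref{ten-lower}.
\end{proof}

\begin{proof}[Proof of the main theorem]
If $S$ is not of general type, then $X$ is of type (i), (ii) or (iii) by Lemma \ref{known}. If $S$ is of general type, Theorem \ref{numerical} leaves the cases (a), (b) and (c). The first two are excluded by Lemmas \ref{series} and \ref{ten}. The third has $n=11$ and the invariants stated in B).
\end{proof}

In case (c), the bound of Lemma \ref{lower} is compatible with the semistability of $\cN$, so our method gives no contradiction. The base would be regular by \cite{Ba}, with $p_g=32$ and $K^2<4p_g-12$. This is the range in which Reid \cite{Re} conjectured that the quadrics through the canonical image contain a threefold.

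\begin{problem*}
Is there a smooth $11$-dimensional scroll of degree $231$ in $\p^{21}$ over a surface with $K^2=113$ and $\chi=33$?
\end{problem*}

\begin{thebibliography}{9}

\bibitem{Ba} W.~Barth, \emph{Transplanting cohomology classes in complex-projective space}, Amer. J. Math. \textbf{92} (1970), 951--967.

\bibitem{Fu} T.~Fujita, \emph{A note on scrolls of smallest embedded codimension}, arXiv:alg-geom/9507003 (1995).

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, second ed., Springer, Berlin, 1998.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, Cambridge, 2010.

\bibitem{IT} P.~Ionescu and M.~Toma, \emph{Boundedness for some special families of embedded manifolds}, Classification of algebraic varieties (L'Aquila, 1992), Contemp. Math. \textbf{162}, Amer. Math. Soc., 1994, 215--225.

\bibitem{Ot} G.~Ottaviani, \emph{On $3$-folds in $\p^5$ which are scrolls}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{19} (1992), 451--471.

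\bibitem{Re} M.~Reid, \emph{Quadrics through a canonical surface}, Algebraic geometry (L'Aquila, 1988), Lecture Notes in Math. \textbf{1417}, Springer, 1990, 191--213.

\end{thebibliography}

\end{document}
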